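\documentclass[twocolumn,reprint,amsmath,amssymb,prl]{revtex4-1}
\usepackage{bm}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Exact Contrast of Pauli Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Identical fermions avoid each other even when no force acts between them. In aligned images of a few trapped atoms this produces a regular pattern, the Pauli crystal. Here, we calculate this pattern exactly for any particle number and temperature, with angles measured from the trap center. To this end, we show that the alignment selects a single exchange cycle through all atoms of the outer shell. We find that the contrast of $N$ fermions in a two-dimensional harmonic trap vanishes exponentially, as $(16/e^3)^{N+o(N)}$ for the ground state and its natural outer shell, and we obtain the rate at every temperature. Unlike small crystals, which melt, large ones gain contrast when they are heated. When the center of mass is subtracted, as in the experiment, we prove that the modulation vanishes faster than any power of $N$. Our results turn the expected disappearance of large Pauli crystals into a quantitative law.
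\end{abstract}
\maketitle

Imaging with single atom resolution gives access to correlations that involve all particles of a quantum gas at once. The simplest of them are caused by antisymmetry alone. Gajda \textit{et al.} predicted that non-interacting fermions in a two-dimensional trap form geometric patterns once each image is rotated to a common axis \cite{Gajda2016}. Holten \textit{et al.} observed these Pauli crystals for $N=3$ and $N=6$ atoms and melted the larger one by adding energy \cite{Holten2021}. They also conjectured that the contrast fades away as the system grows.

The theory of these images has so far been mainly numerical. Sampling has been used to study finite temperatures \cite{Rakshit2017}, other traps \cite{Gajda2020} and melting by periodic driving \cite{Xiang2023}, and the shapes have been modeled by a classical statistical potential \cite{Ciftja2019}. Fremling and Slingerland showed that pair correlations of free fermions cannot be crystalline and that some alignment rules imprint the target pattern on uncorrelated atoms \cite{Fremling2020}. Their argument does not fix the contrast of the aligned image, which depends on correlations of high order. An exact expression is known, to our knowledge, only for atoms on a ring, where the aligned image is the eigenphase density of a random $\mathrm{SU}(N)$ matrix \cite{Nishigaki2024}.

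Here, we extend this exact solution to the plane. We use it to prove the conjecture of Ref.~\cite{Holten2021} for the angular modulation measured there and to determine how fast the contrast is lost. All proofs are given in the Supplemental Material.

We consider $N=k(k+1)/2$ fermions, enough to fill $k$ energy shells of an isotropic harmonic trap, in the canonical ensemble at $\beta=\hbar\omega/k_\text{B}T$. The ground state is the case $\beta=\infty$. In oscillator units positions and momenta have the same distribution. We describe atom $i$ by its angle $\phi_i$ and its squared radius $s_i$, both measured from the trap center for now.

The outer shell $S$ consists of the $n\geq2$ outermost atoms. Each image is rotated by the mean angle $\alpha$ between these atoms, taken in cyclic order, and the corners $2\pi j/n$ of a regular polygon \cite{Holten2021}. This means $n\alpha=\sum_{j\in S}\phi_j-\pi(n-1)$ modulo $2\pi$, and we choose one of the $n$ solutions at random. The configuration density is then $\rho=\sum_\ell\rho_\ell(s)e^{-i\ell n\phi}$ with respect to $ds\,d\phi/2\pi$, where
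\begin{equation}
\rho_\ell(s)=(-1)^{\ell(n-1)}\Big\langle\sum_i\delta(s-s_i)\,e^{i\ell n\phi_i}\prod_{j\in S}e^{-i\ell\phi_j}\Big\rangle .
\label{eq:def}
\end{equation}
For independent atoms with uniform angles all $\rho_{\ell\neq0}$ vanish, so this analysis has no bias at any $N$. The experiment fits a sine at fixed radius and takes one minus the ratio of its minimum and maximum. This contrast is
\begin{equation}
C(s)=\frac{4|\rho_1(s)|}{\rho_0(s)+2|\rho_1(s)|}.
\end{equation}
The most probable configurations for $N=3,6,10,15$ have $n=3,5,7,9$ outer atoms \cite{Rakshit2017,Gajda2020}, which is $n=2k-1$. We call this the natural outer shell, but allow other values as well.

Our starting point is the known fact that the radii of free fermions split into independent sectors of angular momentum $m$ \cite{Smith2021}. The phases in Eq.~(\ref{eq:def}) couple these sectors. We find that they do so in only one way. All outer atoms must lie on a single exchange cycle that runs through consecutive values of $m$. This gives $\rho_1=X-Y$, with the contribution of the outer atoms
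\begin{multline}
X(s)=\sum_{\bm d}w(\bm d)\sum_{m_0}\int ds_1\cdots ds_{n-1}\\
\times\prod_{j=0}^{n-1}M^t_{m_0+j}(s_j,s_{j+1})\prod_{m\notin B}G_m(t).
\label{eq:cycle}
\end{multline}
Here, $s_0=s_n=s$, the threshold is $t=\min_js_j$, and $B=\{m_0,\dots,m_0+n-1\}$ is a block of sectors. The atom numbers $\bm d=(d_m)$ of the sectors have probability $w(\bm d)$. The factor $G_m(t)$ is the probability that all atoms of sector $m$ lie below $t$, and $M_m^t$ is its one-body density matrix with all other atoms held below $t$. The inner atoms contribute $Y$, which is the same expression with $n+1$ sectors, $s_0=s_{n+1}=s$ and $t=\min(s_1,\dots,s_n)>s$.

The ground state only contains the sectors $|m|\leq k-1$. The natural outer shell is therefore the largest one that can produce any modulation. For this shell $Y$ and all higher harmonics vanish, and $X$ is positive. The image is exactly sinusoidal at every radius, with its maxima on the polygon. For $N=3$ and $N=6$ we obtain
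\begin{align}
\rho&=e^{-s}\Big[1+2s+\frac{\pi}{2}s\cos3\phi\Big],\label{eq:three}\\
\rho&=e^{-s}\Big[2+2s^2+\frac12s^2Q(s)\cos5\phi\Big],\label{eq:six}
\end{align}
where, in terms of incomplete gamma functions,
\begin{equation*}
Q(s)=\int_0^s e^{-z}\,\Gamma(\tfrac52,z)^2\big[\Gamma(\tfrac52,z)-z\Gamma(\tfrac32,z)\big]^2dz .
\end{equation*}

Equation~(\ref{eq:cycle}) holds in every rotationally symmetric trap and at every temperature. It implies
\begin{equation}
\int|X|\,ds\leq\Pr(\text{$S$ fills $n$ consecutive sectors})\leq1 .
\label{eq:ring}
\end{equation}
The relative amplitude of the sine, averaged over the outer shell, can thus never exceed $2/n$. The ground state of a ring attains this bound.

In the harmonic trap the contrast falls much faster. An atom with angular momentum $m$ at the Fermi energy turns around at $s=k+\sqrt{k^2-m^2}$. The cycle requires one atom from each of its sectors to lie beyond all inner atoms, which reach out to $s\approx2k$. Most of these atoms have to enter their classically forbidden region in the same image. For fixed $\beta\in(0,\infty]$, $n\leq2k-1$ and $n/2k\to\nu\in(0,1]$ we prove
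\begin{equation}
\lim_{N\to\infty}\frac{\ln\sup_sC(s)}{N}=-c(\nu,\beta)=-4\int_0^\nu W_\beta(\mu)\,d\mu .
\label{eq:main}
\end{equation}
The cost of bringing an atom with $|m|=\mu k$ to the edge is $kW_\beta(\mu)$, with
\begin{gather}
W_\beta=-\tau+\mu\theta+2\kappa,\qquad\kappa=\frac{\cosh\tau-\cosh\theta}{\sinh\tau},\nonumber\\
\tau=\min(\beta,\artanh\mu),\qquad\sinh\theta=\frac\mu2\sinh\tau .
\label{eq:W}
\end{gather}
In the ground state this gives
\begin{equation}
c(\nu,\infty)=3\nu^2-\sum_\pm(1\pm\nu)^2\ln(1\pm\nu).
\label{eq:zero}
\end{equation}
For the natural outer shell the rate is $3-4\ln2\approx0.227$, and the largest contrast at any radius is $(16/e^3)^{N+o(N)}$.

The temperature dependence is the reverse of that observed for six atoms. An atom can reach the edge by tunneling or by thermal activation, and activation is cheaper for $\mu>\tanh\beta$. The rate is therefore independent of temperature as long as $\nu\leq\tanh\beta$. Beyond this point it decreases strictly with $T$, and it approaches $\beta\nu^3/3$ for small $\beta$. With the natural outer shell, a large crystal at any fixed $T>0$ has exponentially more contrast than its ground state. Both contrasts still tend to zero, and this asymptotic statement does not conflict with the melting of small crystals.

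The experiment subtracts the center of mass of each image before rotating it. This step mixes the sectors, so that Eqs.~(\ref{eq:cycle})--(\ref{eq:zero}) do not apply to its coefficient $\rho_1^\text{cm}$. We show that the modulation nevertheless disappears faster than any power of $N$. Under the conditions of Eq.~(\ref{eq:main}) there is a constant $\gamma>0$ such that, for large $N$,
\begin{equation}
\Big|\int\chi(\sqrt s)\,\rho_1^\text{cm}(s)\,ds\Big|\leq\exp\big(-\gamma N^{3/8}\big)
\label{eq:cm}
\end{equation}
for every radial profile with $|\chi|,|\chi'|\leq1$. By rescaling $\chi$, this covers any radial resolution that is polynomial in $N$. We have not determined the exact rate in this frame.

In conclusion, the modulation of a Pauli crystal is the amplitude of one exchange cycle through its outer shell. It decreases as $1/N$ on a ring and exponentially in a harmonic trap, where the atoms on the cycle have different turning points.

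Our formulas can be tested with the images already recorded, by omitting the subtraction of the center of mass. Equations~(\ref{eq:three}) and (\ref{eq:six}) then provide ground state references without free parameters. Equation~(\ref{eq:ring}) also suggests how to build larger Pauli crystals. The trap should bring many consecutive angular momenta to the same radius.

\clearpage
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplemental Material}

\paragraph*{\textbf{Theoretical Background}}
The orbitals are $e^{im\phi}u_{m,a}(s)$, with energy $E=2a+|m|+1$ and
\begin{equation*}
u_{m,a}(s)=\sqrt{\frac{a!}{(a+|m|)!}}\,s^{|m|/2}L_a^{|m|}(s)\,e^{-s/2}.
\end{equation*}
The Hille--Hardy formula \cite{DLMF} gives the kernel $K_m^\tau(s,s')=\sum_ae^{-\tau E}u_{m,a}(s)u_{m,a}(s')$ as
\begin{equation}
K_m^\tau(s,s')=\frac{e^{-\frac12(s+s')\coth\tau}}{2\sinh\tau}\,I_{|m|}\Big(\frac{\sqrt{ss'}}{\sinh\tau}\Big).
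\label{eq:HH}
\end{equation}
Since $\sum_mI_{|m|}(x)e^{m\theta}=e^{x\cosh\theta}$, we have $I_{|m|}(x)\leq e^{x\cosh\theta-|m|\theta}$ and
\begin{equation}
\sum_mK_m^\tau(s,s)=\frac{e^{-s\tanh(\tau/2)}}{2\sinh\tau}.
\label{eq:sum}
\end{equation}

In all estimates $k$ is large, and $\gamma$ denotes positive constants that may depend on $\nu$ and $\beta$ and change from line to line. We compare the canonical ensemble with the grand canonical one at chemical potential $k+\frac12$, in which the sectors are independent. Its occupations $f(E)=1/(1+e^{\beta(E-k-1/2)})$ obey
\begin{equation}
\tfrac12\min\big(1,e^{\beta(k-E)}\big)\leq f(E)\leq e^{\tau(k+1/2-E)}
\label{eq:f}
\end{equation}
for all finite $\tau\in(0,\beta]$. Its densities are $g_m=\sum_af(E)u_{m,a}^2$ and $g=\sum_mg_m$. At $T=0$ the two ensembles coincide. We use three facts.

(i) In a Slater determinant with projector $P$, the atom number in a region $A$ is a sum of independent Bernoulli variables whose means are the eigenvalues of $1_AP1_A$ \cite{Hough2006}.

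(ii) For $T>0$ the grand canonical atom number is a sum of independent Bernoulli variables with mean $N+O(1)$ and variance of order $k$. By the local limit theorem for such sums \cite{Pitman1997} it equals $N$ with probability at least $\gamma/\sqrt k$. The canonical average of a nonnegative quantity is therefore at most $O(\sqrt k)$ times its grand canonical average.

(iii) The ground state has grand canonical probability $\prod(1+e^{-\beta|E-k-1/2|})^{-1}\geq e^{-O(k)}$. Moving one atom from the top shell to a level $E>k$ multiplies this by $e^{\beta(k-E)}$, so that $\rho_0\geq e^{-O(k)}g$. Within a single sector the same product is at least $\gamma$. If we condition a sector on its ground state atom number, averages of nonnegative quantities thus grow by at most a constant factor. For $|m|\leq k-1$ the conditioned density is at least $\gamma g_m$.

\paragraph*{\textbf{Exchange Cycle}}
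Let $K_m=K_m^\beta$, or the projector on the occupied radial orbitals if $T=0$. The $N$-body probability density is
\begin{equation}
\frac1{N!\,Z}\det\Big[\sum_me^{im(\phi_i-\phi_j)}K_m(s_i,s_j)\Big]_{i,j}.
\end{equation}
We expand it as a sum over permutations $\pi$ and over labels $m$ on the links $i\to\pi(i)$. We also fix the radii and the marked atom that appears in the sum of Eq.~(\ref{eq:def}). The observable is then $\prod_ie^{ih_i\phi_i}$, and the integral over $\phi_i$ forces the label to change by $-h_i$ at atom $i$.

An unmarked outer atom raises the label by $\ell$, and an unmarked inner atom leaves it unchanged. The marked atom lowers it by $\ell(n-1)$ if it is outer and by $\ell n$ if it is inner. The changes must add up to zero on every cycle of $\pi$. For $\ell\neq0$, any cycle that contains an outer atom must therefore contain the marked atom and all outer atoms. We call these atoms active. For $\ell=1$ the labels on their cycle form a block of $n$ or $n+1$ consecutive integers.

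Once the labels are fixed, $\pi$ consists of one bijection for each $m$, from the atoms where that label starts to those where it ends. The two sets contain the same inactive atoms. If $m$ is in the block, each also contains one active atom, which we list last. Summing over the bijections gives one determinant of $K_m$ for each sector. The remaining sign is that of the cyclic permutation of the active atoms. Together with the prefactor in Eq.~(\ref{eq:def}) it is $+1$ for a marked outer atom and $-1$ for a marked inner atom. The $N!$ ways to number the atoms turn the integrals over inactive atoms into ordered integrals below $t$.

Let $Z_m(d)$ be the integral of $\det[K_m(z_a,z_b)]$ over $z_1<\dots<z_d$. We define $w(\bm d)=\prod_mZ_m(d_m)/Z$ and $R_m(\bm z;\bm z')=\det[K_m(z_a,z'_b)]/Z_m(d_m)$. The result is Eq.~(\ref{eq:cycle}) and $\rho_1=X-Y$, with
\begin{equation}
M_m^t(s,s')=\int_{z_1<\dots<z_{d_m-1}<t}R_m(\bm z,s;\bm z,s')\,d\bm z
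\end{equation}
and $M_m^t=0$ for an empty sector. Only rotational symmetry was used.

The kernel $M_m^t$ is positive semidefinite, so that $M_m^t(s,s')^2\leq M_m^t(s,s)M_m^t(s',s')$. The Cauchy--Schwarz inequality then gives
\begin{equation}
|X(s)|\leq\sum_{m_0}\sqrt{U_{m_0}(s)\,U'_{m_0}(s)},
\label{eq:CS}
\end{equation}
where $U$ and $U'$ are the terms of Eq.~(\ref{eq:cycle}) with the arguments $(s_j,s_j)$ and $(s_{j+1},s_{j+1})$. Both are probability densities in the joint distribution of radii and angular momenta. They describe the event that $S$ has one atom from each sector of $B$, with the atom of the first or of the last sector at $s$. These events are disjoint for different blocks. Integrating over $s$ and applying Cauchy--Schwarz again proves Eq.~(\ref{eq:ring}). A bound of the same form as Eq.~(\ref{eq:CS}) holds for $Y$.

In the harmonic trap the kernels are also pointwise positive, as expected for one-dimensional fermions \cite{Karlin1959}. We insert the power series of $I_{|m|}$ in Eq.~(\ref{eq:HH}) and use the Cauchy--Binet formula. Up to the exponential factors, $R_m$ is a sum with positive coefficients of products $V(\bm z)V(\bm z')$, where $V(\bm z)=\det[z_a^{j_b+|m|/2}]$ with integers $0\leq j_1<j_2<\dots$. At $T=0$ there is only one term. Each $V$ is the product of $\prod_az_a^{|m|/2}$, a Vandermonde determinant and a Schur polynomial. For ordered arguments it is thus nonnegative and nondecreasing in the largest one. For $s,s'\geq t\geq t_0$ this yields
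\begin{equation}
M_m^t(s,s')\geq e^{-\frac12(s+s'-2t_0)\coth\beta}\,M_m^{t_0}(t_0,t_0).
\label{eq:mono}
\end{equation}
In particular, every term of $X$ is nonnegative.

In the ground state the labels span at most $2k-2$, while the cycle spans $|\ell|(n-1)$ or $|\ell|n$. For $n>2k-1$ no cycle is left, and for $n=2k-1$ only $|\ell|=1$ with a marked outer atom. A sector with one atom has $M_m^t(s,s')=u_{m,0}(s)u_{m,0}(s')$. For $N=3$ this gives $X=se^{-s}\Gamma(3/2)^2$. For $N=6$ the sector $m=0$ holds two atoms, with $R_0(z,s;z,s')=(s-z)(s'-z)e^{-z-(s+s')/2}$. Integrating all outer atoms over $(z,\infty)$ gives $X=s^2e^{-s}Q(s)/4$. This proves Eqs.~(\ref{eq:three}) and (\ref{eq:six}).

\paragraph*{\textbf{Decay Rate}}
For $|m|/k\to\mu\in(0,1)$ and $s/k\to2$, Debye's asymptotics $\ln I_{\mu k}(xk)=k\min_\theta(x\cosh\theta-\mu\theta)+o(k)$ \cite{DLMF} gives
\begin{equation}
\frac1k\ln K_m^\tau(s,s)\to\Lambda(\tau)=-2\kappa-\mu\theta
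\label{eq:Lambda}
\end{equation}
for every $\tau>0$, with $\theta$ and $\kappa$ related to $\tau$ as in Eq.~(\ref{eq:W}). The function $\Lambda$ is convex as a limit of logarithms of Laplace transforms. It is strictly convex because it is analytic and not linear. Its derivative is
\begin{equation}
\Lambda'(\tau)=\frac2{\sinh^2\tau}-\coth\tau\sqrt{\mu^2+\frac4{\sinh^2\tau}},
\end{equation}
which equals $-1$ at $\tau=\artanh\mu$. Hence $W_\beta$ is the maximum of $-\tau-\Lambda(\tau)$ over $0<\tau\leq\beta$. It is independent of $\beta$ for $\tanh\beta\geq\mu$ and increases strictly with $\beta$ otherwise. It is also nondecreasing in $\mu$, since $\partial_\mu W_\beta=\theta$. At $T=0$ we have $\theta=\ln\cosh\tau$ and $\kappa=\mu/2$, so that
\begin{equation*}
W_\infty=\mu-\frac{1+\mu}2\ln(1+\mu)+\frac{1-\mu}2\ln(1-\mu).
\end{equation*}
This integrates to Eq.~(\ref{eq:zero}). For small $\beta$ one finds $W_\beta\sim\beta\mu^2/4$.

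We first prove the upper bound in Eq.~(\ref{eq:main}). Let $p_m(\sigma)$ be the grand canonical probability that sector $m$ has an atom beyond $s=\sigma k$. For fixed $\mu\in(0,1)$ and all $|m|\geq\mu k$, Eqs.~(\ref{eq:HH}) and (\ref{eq:f}) give
\begin{equation}
p_m(\sigma)\leq\int_{\sigma k}^\infty g_m\,ds\leq O(1)\,e^{-k[W_\beta(\mu)+(\sigma-2)\kappa]},
\label{eq:chernoff}
\end{equation}
with $0<\kappa<1$ from Eq.~(\ref{eq:W}). We apply this on a finite grid of values $\mu$ with spacing $\epsilon$, and use $p_m\leq1$ below the first grid point. Since $W_\beta$ is bounded and nondecreasing, the weakest bound belongs to the sectors closest to $m=0$. Any set of at least $n-2$ different sectors therefore obeys
\begin{equation}
\prod_mp_m(2-\epsilon)\leq e^{-[c-O(\epsilon)]N+o(N)},
\label{eq:product}
\end{equation}
where $c=c(\nu,\beta)$ and we used $k^2\sim2N$.

Next, we show that the threshold cannot lie far inside the cloud. In the ground state the radii of sector $m$ have the Laguerre distribution $\propto\prod_{a<b}(s_a-s_b)^2\prod_as_a^{|m|}e^{-s_a}$. For fixed $m$, the empirical measure of $s_a/k$ obeys a large deviation principle with speed $k^2$. Its good rate function does not depend on $m$ and vanishes only at the Marchenko--Pastur law on $[0,2]$ \cite{Hiai1998}. There are thus $\eta,\gamma_\epsilon>0$, independent of $m$, such that more than $2\eta k$ atoms lie beyond $(2-\epsilon)k$, except with probability $e^{-\gamma_\epsilon k^2}$.

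At $T>0$, a given set of $r$ holes in the sector has probability at most $e^{-\beta r(r-1)}$, because the levels are spaced by $2$. There are at most $2^k$ such sets, so more than $\eta k$ holes have probability at most $e^{-\gamma k^2}$. By (i) and eigenvalue interlacing, $r$ holes lower the atom number in a region by at most $r$ in distribution, and added atoms do not lower it. After decreasing $\gamma_\epsilon$, we conclude that a fixed sector has fewer than two atoms beyond $(2-\epsilon)k$ with probability at most $e^{-\gamma_\epsilon k^2}$.

Now consider a block that contributes to $X$ or $Y$ and disregard its two end sectors. The events behind $U$ and $U'$ imply the following event $\mathcal E_B$ for the other sectors: for some $t$, each interior sector of the block has exactly one atom above $t$ and each sector outside the block has none. In the grand canonical ensemble $\mathcal E_B$ is independent of the end sectors. Fact (ii), Eq.~(\ref{eq:CS}) and $\sum_m\sqrt{g_mg_{m+j}}\leq g$ give
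\begin{equation}
|X(s)|+|Y(s)|\leq O(\sqrt k)\,g(s)\sup_B\Pr(\mathcal E_B).
\label{eq:point}
\end{equation}
If one of these other sectors has two atoms beyond $(2-\epsilon)k$, then $t>(2-\epsilon)k$ and Eq.~(\ref{eq:product}) applies to the interior sectors. Otherwise at least $2m_*-1$ of the sectors $|m|\leq m_*$ have fewer than two such atoms. This has probability $O(e^{-(2m_*-1)\gamma_\epsilon k^2})$, which is negligible for a large fixed $m_*$. We divide by $\rho_0\geq e^{-O(k)}g$ and let $\epsilon\to0$. This proves $\sup_sC(s)\leq e^{-cN+o(N)}$.

For the lower bound we set $t_0=2k+k^{3/4}$. Equations~(\ref{eq:sum}) and (\ref{eq:f}) with $\tau=k^{-1/3}$ show that $\int_{t_0}^\infty g\,ds\to0$. We claim that
\begin{equation}
g_m(t_0)\geq e^{-kW_\beta(\mu)-o(k)}\quad\text{for }|m|/k\to\mu\in(0,1).
\label{eq:lower}
\end{equation}
Since $\Lambda$ is differentiable, Chernoff's inequality and Eq.~(\ref{eq:Lambda}) show that the weights $e^{-\tau E}u_{m,a}(t_0)^2$ concentrate at $E=-k\Lambda'(\tau)+o(k)$. Take $\tau$ from Eq.~(\ref{eq:W}). Then either $-\Lambda'=1$, or $\tau=\beta$ and $-\Lambda'\geq1$. For $T>0$, Eq.~(\ref{eq:f}) gives $f(E)e^{\tau E}\geq e^{\tau k-o(k)}$ at these energies in both cases. Thus $g_m(t_0)\geq e^{k[\tau+\Lambda(\tau)]-o(k)}$, as claimed. For $T=0$ we take $\tau$ slightly above $\artanh\mu$, so that the weights concentrate on occupied levels, and then let it decrease to this value.

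For all $|m|\leq k-1$ the lowest orbital alone gives $g_m(t_0)\geq e^{-t_0}/2$. By Fatou's lemma and Eq.~(\ref{eq:lower}), the block $B$ centered at $m=0$ therefore satisfies $\prod_{m\in B}g_m(t_0)\geq e^{-cN-o(N)}$.

We evaluate $X$ at $s=3k$. All its terms are nonnegative, so we keep only this block, the range $s_1,\dots,s_{n-1}\in[t_0,t_0+1]$ and the ground state numbers $\bm d$. These have weight $w\geq e^{-O(k)}$. By (iii), $\prod_{m\notin B}G_m(t)\geq1-O(\int_{t_0}^\infty g)\geq1/2$. The quantity $M_m^{t_0}(t_0,t_0)$ is the density of atoms at $t_0$ that have no other atom of their sector beyond them. The grand canonical pair density is at most $g_m(s)g_m(s')$, so (iii) gives
\begin{equation}
M_m^{t_0}(t_0,t_0)\geq g_m(t_0)\Big[\gamma-O\Big(\int_{t_0}^\infty g\,ds\Big)\Big].
\end{equation}
Equation~(\ref{eq:mono}) costs a total factor $e^{-O(k)}$, and we obtain $X(3k)\geq e^{-cN-o(N)}$.

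In $Y(3k)$ all outer atoms lie beyond $3k$. We repeat the steps leading to Eqs.~(\ref{eq:product}) and (\ref{eq:point}) with $\sigma=3$. At least $n/3$ interior sectors have $|m|\geq\nu k/2$, where $\kappa$ is bounded away from zero, and each gains a factor $e^{-\gamma k}$ in Eq.~(\ref{eq:chernoff}). Since $g(3k)=O(1)$, we find $|Y(3k)|\leq e^{-(c+\gamma)N}$ and $\rho_0(3k)=O(\sqrt k)$. Hence $C(3k)\geq e^{-cN-o(N)}$, which completes the proof of Eq.~(\ref{eq:main}).

\paragraph*{\textbf{Center of Mass Frame}}
Let $\bar{\bm x}$ be the center of mass, $\bm y_i=\bm x_i-\bar{\bm x}$, and
\begin{equation}
F(\bm x)=\sum_i\chi(|\bm x_i|)\,e^{in\phi_i}\prod_{j\in S}e^{-i\phi_j}.
\end{equation}
The left side of Eq.~(\ref{eq:cm}) is $|\langle F(\bm y)\rangle|$. We first prove
\begin{equation}
\Delta=\sup_{\bm q}\big|\langle F(\bm x)\,e^{i\bm q\cdot\sum_j\bm x_j}\rangle\big|\leq e^{-\gamma k^{3/4}}
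\label{eq:Delta}
\end{equation}
and then remove the center of mass.

We need the density $\rho^{(k')}$ of $k'=k+O(\sqrt k)$ filled shells near its edge. For $s=2k+O(\sqrt k)$, place the weights $u_{m,a}(s)^2/\sqrt k$ at the points $(E-s/2)/\sqrt k$. By Eq.~(\ref{eq:sum}) their Laplace transform tends to $1/(2\lambda)$ for every $\lambda>0$. The continuity theorem for Laplace transforms then gives
\begin{equation}
\rho^{(k')}(s)=\tfrac14\max(2k'-s,0)+o(\sqrt k),
\label{eq:TF}
\end{equation}
uniformly in this range. For $s\geq2k'$, Eq.~(\ref{eq:sum}) with $\tau=1/\sqrt k$ bounds the density by $O(\sqrt k)\,e^{-(s-2k')/(3\sqrt k)}$. The mean atom number beyond $2k'-x\sqrt k$ is thus $(x^2/8+o(1))k$ for fixed $x\geq0$.

The thermal state is a mixture of Slater determinants, whose projectors $P$ commute with rotations. Set $D=\lfloor\sqrt{\nu k}/4\rfloor$. The grand canonical mean number of holes below shell $k-D+1$ and atoms above shell $k+D$ is at most $e^{-\gamma\sqrt k}$. By independence and (ii), there are more than $\sqrt k$ of them with probability at most $e^{-\gamma k}$, and we discard these states. For the others, filling these holes and removing these atoms gives a projector $P'$ with $\|P-P'\|\leq k^{1/4}$. All operator norms without subscript are Hilbert--Schmidt norms. The density $\rho'$ of $P'$ lies between $\rho^{(k-D)}$ and $\rho^{(k+D)}$.

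Let $t$ be the squared radius of the $n$th outermost atom. The mean numbers beyond $2k-\sqrt{\nu k}$ and $2k-8\sqrt k$ are below $\nu k/3$ and above $6k$. By (i) and Chernoff's inequality,
\begin{equation}
\sqrt{\nu k}\leq2k-t\leq8\sqrt k
\label{eq:window}
\end{equation}
except with probability $e^{-\gamma k}$. We discard this exception as well. In the window, $\rho'(t)\geq\gamma\sqrt k$ by Eq.~(\ref{eq:TF}).

For such $t$ and $|\zeta|=1$, define the phase factor
\begin{equation}
\psi(\bm x)=e^{i\bm q\cdot\bm x}\big(1_{s<t}+\zeta e^{-i\phi}1_{s>t}\big).
\end{equation}
For any function $\psi$ one has $\langle\prod_j\psi(\bm x_j)\rangle=\det(P\psi P)$ on the range of $P$. We insert the marked atom and the atom at $t$ by differentiating this determinant in the directions $\chi e^{in\phi}\psi$ and $\delta(s-t)e^{i\bm q\cdot\bm x-i\phi}$. If they are the same atom, one derivative suffices. The coefficient of $\zeta^{n-1}$, integrated over $t$, is the average in Eq.~(\ref{eq:Delta}).

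The mixed derivative of a determinant is bounded by the trace norms of the two directions times the product of the $N-2$ largest singular values. This follows from the case of rank one by linearity. Each trace norm is at most $N$, the second after integration over $t$. The squared singular values of $P\psi P$ are $1-\epsilon_j$, with $0\leq\epsilon_j\leq1$ and $\sum_j\epsilon_j=\|P^\perp\psi P\|^2$, where $P^\perp=1-P$. Cauchy's estimate in $\zeta$ bounds the average by
\begin{equation}
2eN^2\sup_{t,\zeta}\exp\big(-\tfrac12\|P^\perp\psi P\|^2\big).
\label{eq:det}
\end{equation}

We write
\begin{equation*}
\|P^\perp\psi P\|^2=\frac12\iint|\psi(\bm x)-\psi(\bm x')|^2|P(\bm x,\bm x')|^2
\end{equation*}
and keep only the pairs on opposite sides of $t$. A joint rotation of the pair leaves $|P(\bm x,\bm x')|$ unchanged. The average of $\bar\psi(\bm x)\psi(\bm x')$ over this rotation has modulus $|J_1(|\bm q||\bm x-\bm x'|)|\leq1/\sqrt2$. For every $\bm q$ and $\zeta$ we obtain
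\begin{equation}
\|P^\perp\psi P\|^2\geq(2-\sqrt2)\,\|P^\perp1_{s>t}P\|^2 .
\label{eq:bessel}
\end{equation}
The last norm equals $\|[1_{s>t},P]\|/\sqrt2$. It changes by at most $k^{1/4}$ when we replace $P$ by $P'$.

Its square is the variance of the atom number beyond $t$, which we bound by an uncertainty relation, in the spirit of Ref.~\cite{Pitaevskii1991}. Let $v(r)$ be a smooth bump of width $k^{-1/4}$ with $v(\sqrt t)=1$. The operator $A=v\partial_r+\frac12\nabla\cdot(v\hat{\bm r})$ is anti-Hermitian. The divergence theorem gives $\operatorname{Re}\tr(P'1_{s>t}AP')=-\sqrt t\,\rho'(t)$, while $\tr(P'1_{s>t}P'AP')$ is imaginary. Therefore
\begin{equation}
\sqrt t\,\rho'(t)\leq\|P'^\perp1_{s>t}P'\|\,\|AP'\| .
\label{eq:unc}
\end{equation}
For an orbital $\Phi$ of energy $E\leq k+D$, the Schr\"odinger equation gives
\begin{equation*}
\int v^2|\nabla\Phi|^2=\int\big[(2E-s)v^2+\tfrac12\nabla^2(v^2)\big]|\Phi|^2 .
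\end{equation*}
On the support of $v$, the bracket and $[\nabla\cdot(v\hat{\bm r})]^2$ are at most $O(\sqrt k)$. This support has width $O(k^{1/4})$ in $s$, so it holds $O(k^{3/4})$ atoms on average by Eq.~(\ref{eq:TF}). Thus $\|AP'\|^2=O(k^{5/4})$. The left side of Eq.~(\ref{eq:unc}) is at least $\gamma k$, so the variance is at least $\gamma k^{3/4}$. Equations~(\ref{eq:det}) and (\ref{eq:bessel}) now prove Eq.~(\ref{eq:Delta}).

It remains to control $h(\bm u)=\langle F(\bm y+\bm u)\rangle$, where all atoms are shifted by $\bm u$. The $N$-body probability density $\varrho$ satisfies $\int|\nabla\varrho|\leq2\langle2H\rangle^{1/2}=O(N)$, with $H$ the Hamiltonian. On any line, $\varrho$ is at most the integral of $|\nabla\varrho|$ along it. A slab of width $\epsilon$ therefore has probability $O(N\epsilon)$, even if its direction depends on other, orthogonal coordinates.

The shift can exchange the radial order of atoms $i$ and $j$ only if the component of $\bm y_i+\bm y_j$ along $\bm x_i-\bm x_j$ is at most $2|\bm u|$ in modulus. At fixed $\bm x_i-\bm x_j$ this is such a slab, and it has probability $O(N|\bm u|)$. Similarly, $|\bm y_j|\leq|\bm u|^{1/2}$ has probability $O(N|\bm u|^{1/2})$. Outside these events $S$ is unchanged, and for $|\bm u|\leq1$ all angles and radii change by $O(|\bm u|^{1/2})$. Together with $|F|\leq N$ this gives
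\begin{equation}
|h(\bm u)-h(0)|=O(N^4|\bm u|^{1/2}).
\label{eq:holder}
\end{equation}

In a harmonic trap $\bar{\bm x}$ is independent of the $\bm y_i$. It is Gaussian, with variance $v_0=\coth(\beta/2)/2N\leq1$ in each direction. For $0<\eta\leq1$, Eq.~(\ref{eq:holder}) then implies
\begin{equation*}
\big\langle F(\bm x)e^{-|\bar{\bm x}|^2/2\eta^2}\big\rangle=\frac{\eta^2}{\eta^2+v_0}\big[h(0)+O(N^4\eta^{1/2})\big].
\end{equation*}
The Gaussian on the left is an average of plane waves, so the left side is at most $\Delta$ in modulus. Hence $|h(0)|\leq2\Delta/\eta^2+O(N^4\eta^{1/2})$. We choose $\eta=e^{-\gamma k^{3/4}/3}$, with $\gamma$ from Eq.~(\ref{eq:Delta}). Since $k^{3/4}\geq N^{3/8}$, this proves Eq.~(\ref{eq:cm}).

\end{document}
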